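\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}

\def\BA{{\mathbb A}}\def\BC{{\mathbb C}}\def\BF{{\mathbb F}}\def\BZ{{\mathbb Z}}
\def\CA{{\mathcal A}}\def\CB{{\mathcal B}}\def\DD{{\mathcal D}}\def\CJ{{\mathcal J}}
\def\CL{{\mathcal L}}\def\CM{{\mathcal M}}\def\CN{{\mathcal N}}\def\CO{{\mathcal O}}
\def\CV{{\mathcal V}}\def\CW{{\mathcal W}}\def\CZ{{\mathcal Z}}
\def\Gg{{\mathfrak g}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Azumaya properties on quantized flag manifolds]
{A short proof of the Azumaya properties of differential operators on quantized flag manifolds}
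\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanisaki proved that at a root of unity the sheaf of differential operators on a quantized flag manifold is an Azumaya algebra on an explicit variety, and that it splits along Springer fibers.
We give a short proof of these theorems which uses neither symplectic leaves nor the Azumaya locus of the quantum group.
The Azumaya property follows from an elementary dimension bound for equivariant bimodules.
The splitting follows from a homotopy, and holds for every Azumaya algebra on the same variety.
This also removes restrictions on the order of the root of unity in types $F_4$, $E_6$, $E_7$, $E_8$.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
\subsection{}
In \cite{T1} Tanisaki determined the center of the sheaf of differential operators on a quantized flag manifold at a root of unity, proved that this sheaf is an Azumaya algebra, and showed that it splits along Springer fibers.
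These are quantum counterparts of theorems of Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR}, and they underlie the work \cite{T2} on non-restricted representations.
For a differently defined sheaf, Backelin and Kremnizer \cite{BK} had obtained the Azumaya property over a dense subset.

The proof in \cite{T1} finds the center by computing a Poisson tensor and one of its symplectic leaves.
It takes the Azumaya property on an open set from the theorem of Brown and Gordon \cite{BG} on the Azumaya locus of the quantum group, and extends it by translations.
Later papers describe the local structure of the sheaf for generic $q$ \cite{T3} and treat related algebras by means of Poisson orders \cite{GJS}, but we know of no second proof of the theorems themselves.
Our purpose is to give one in which only the basic structure theory of quantum groups is quoted.

\subsection{}
Let $G$ be a simply-connected simple complex algebraic group with Lie algebra $\Gg$, opposite Borel subgroups $B^\pm=HN^\pm$ and Weyl group $W$.
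We write $Q$, $\Lambda$, $\Lambda^+$ for the root lattice, the weight lattice and the dominant weights, $\theta_\lambda$ for the character of $H$ given by $\lambda\in\Lambda$, and $N$ for the number of positive roots.
Put $d=|\Lambda/Q|$.
Throughout, $\ell>1$ is an odd integer, prime to $d$, and prime to $3$ in type $G_2$.

Fix a primitive $\ell$-th root of unity $\zeta'$ and put $\zeta=(\zeta')^d$.
Let $\BA$ be the local ring of $\BF=\BC(q^{1/d})$ at $q^{1/d}=\zeta'$, with uniformizer $\hbar=q^{1/d}-\zeta'$.
The subscript $\zeta$ denotes reduction modulo $\hbar$.
(In \cite{T1} the field of constants is $\mathbb Q$. Extending it to $\BC$ is a flat base change and does not affect the specializations.)

Let $U_\BF=\langle k_\lambda,e_i,f_i\mid\lambda\in\Lambda,\,i\in I\rangle$ be the quantized enveloping algebra.
These elements generate the De Concini--Kac form $U_\BA$ over $\BA$, and adjoining divided powers gives the Lusztig form $U^L_\BA$.
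For $\lambda\in\Lambda^+$ let $A_\BF(\lambda)$ be the space of matrix coefficients $\varphi$ of finite-dimensional type 1 modules such that
\[
\varphi(f_iu)=0,\qquad \varphi(k_\mu u)=q^{(\lambda,\mu)}\varphi(u)\qquad(u\in U_\BF).
\]
Under the action $(u\varphi)(u')=\varphi(u'u)$ it is irreducible of highest weight $\lambda$, and $A_\BF=\bigoplus_\lambda A_\BF(\lambda)$ is a graded $U_\BF$-module algebra.
Let $A_\BA$ consist of the $\varphi\in A_\BF$ with $\varphi(U_\BA^L)\subset\BA$.
The ring of differential operators is the graded $\BA$-algebra
\[
D_\BA=\langle \ell_\varphi,\,r_\varphi,\,u,\,\sigma_\lambda\mid
\varphi\in A_\BA,\ u\in U_\BA,\ \lambda\in\Lambda\rangle\subset\End_\BA(A_\BA).
\]
Here $\ell_\varphi$ and $r_\varphi$ multiply by $\varphi$ on the left and on the right, and $\sigma_\lambda$ is the scalar $q^{(\lambda,\mu)}$ on $A_\BA(\mu)$.
We study $D_\zeta=D_\BA/\hbar D_\BA$.

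A superscript $(\ell)$ denotes the sum of the components with degree in $\ell\Lambda$.
Lusztig's Frobenius map makes $A_1=\BC[N^-\backslash G]$ a central subalgebra of $A_\zeta$, with $A_1(\lambda)\subset A_\zeta(\ell\lambda)$.
The Frobenius center $Z_{Fr}$ of $U_\zeta$ is the coordinate ring of the group
\[
K=\{(n_+h,\,n_-h^{-1})\mid n_\pm\in N^\pm,\ h\in H\}\subset B^+\times B^-.
\]
Let $Z$ be the image of the homomorphism
\begin{equation}\label{eq:Z}
A_1\otimes\BC[K]\otimes\BC[H]\to D_\zeta^{(\ell)},\qquad
\varphi\otimes u\otimes\theta_\lambda\mapsto\ell_\varphi\, u\,\sigma_\lambda .
\end{equation}
It is a central subalgebra (see \S3.1).
The graded $A_1$-algebras $Z\subset D^{(\ell)}_\zeta$ define sheaves $\CZ_\zeta\subset Fr_*\DD_{\CB_\zeta}$ on the flag manifold $\CB=B^-\backslash G$.
For $k=(k_+,k_-)\in K$ put $\kappa(k)=k_+k_-^{-1}$, and let
\[
\CV=\{(B^-g,k,t)\in\CB\times K\times H\mid g\kappa(k)g^{-1}\in t^{2\ell}N^-\},
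\]
with projections $p:\CV\to\CB$ and $\delta:\CV\to K\times H$.

\begin{theorem}\label{thm:center}
The map \eqref{eq:Z} induces an isomorphism $p_*\CO_\CV\cong\CZ_\zeta$.
\end{theorem}

As in \cite{T1}, the equations of $\CV$ come from the $R$-matrix.
To see that there are no others we exhibit $\dim\CV$ algebraically independent local sections of $\CZ_\zeta$.

Since $p$ is affine, $Fr_*\DD_{\CB_\zeta}=p_*\tilde\DD$ for an $\CO_\CV$-algebra $\tilde\DD$.

\begin{theorem}\label{thm:Azumaya}
The $\CO_\CV$-module $\tilde\DD$ is locally free of rank $\ell^{2N}$, and each of its fibers is isomorphic to $M_{\ell^N}(\BC)$.
Thus $\tilde\DD$ is an Azumaya algebra, with center $\CO_\CV$.
\end{theorem}

The fibers have dimension at most $\ell^{2N}$, by a count taken from \cite{T1}.
The new step is a direct proof that their non-zero modules have dimension at least $\ell^N$.
Through the operators $\ell_\varphi$ and $r_\varphi$, such a module is a \emph{bimodule} over the quantized coordinate ring of the big cell.
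An argument of Skryabin \cite{Sk} gives the bound for a one-sided module whose head is large enough, and in a bimodule one of the two sides always satisfies this condition.

\begin{theorem}\label{thm:split}
On every scheme-theoretic fiber $X=\delta^{-1}(k,t)$ there is a vector bundle $\CM$ with $\tilde\DD|_X\cong\mathcal{E}nd_{\CO_X}(\CM)$.
\end{theorem}

We prove this for an arbitrary Azumaya algebra on $\CV$.
The reason is that, up to homotopy, the inclusion $X\subset\CV$ factors through a disjoint union of flag manifolds.

These are Theorems 0.1--0.3 of \cite{T1}, where $\ell$ is also assumed prime to $3$ in types $F_4$, $E_6$, $E_7$, $E_8$.
The introduction of \cite{T2} records the splitting under the further condition that $\ell$ is prime to $5$ in type $E_8$.
We need neither restriction.

Section 1 collects the facts about quantum groups that we quote.
Sections 2 and 3 treat $A_\zeta$ and $D_\zeta$.
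We prove Theorem \ref{thm:center} in Section 4, and the other two theorems in Section 5.

\subsection{}
We write $\Delta(u)=\sum u_{(0)}\otimes u_{(1)}$, $\varepsilon$ and $S$ for the comultiplication, counit and antipode.
The simple roots, simple reflections and fundamental weights are $\alpha_i$, $s_i$ and $\varpi_i$, and $\rho=\sum_i\varpi_i$.
Short roots have square length $2$.
We put $q_\beta=q^{(\beta,\beta)/2}$, $q_i=q_{\alpha_i}$ and $k_i=k_{\alpha_i}$, and we let $\zeta_i$ be the image of $q_i$ in $\BC$.

\section{Quantized enveloping algebras}
\subsection{}
Our conventions are those of \cite{Jan}. In particular
\[
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i .
\]
By the assumptions on $\ell$, the quantum factorial $[m]_{q_\beta}!$ is a unit of $\BA$ for $m<\ell$, and is $\hbar$ times a unit for $m=\ell$.

Both integral forms have triangular decompositions, whose factors we mark by $-,0,+$.
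A reduced expression of the longest element of $W$ gives an ordering $\beta_1,\dots,\beta_N$ of the positive roots and root vectors $e_{\beta_j}$, $f_{\beta_j}$.
The monomials $e^m=e_{\beta_N}^{m_N}\cdots e_{\beta_1}^{m_1}$ form a basis of $U_\BA^+$, and the corresponding monomials in divided powers form a basis of $U_\BA^{L,+}$.
The same holds for the monomials $f^m$ and the negative parts \cite{DK,L1}.

The Drinfeld pairing $\tau:U_\BF^{\geq0}\times U_\BF^{\leq0}\to\BF$ satisfies $\tau(e_i,f_i)=(q_i^{-1}-q_i)^{-1}$ and, for $x\in U_\BF^+$ and $y,y'\in U_\BF^-$,
\begin{gather}
\label{eq:tau}
\tau(x,yy')=\sum\tau(x_{(0)},y)\,\tau(x_{(1)},y'),\qquad
\tau(xk_\lambda,y)=\tau(x,y),\\
\label{eq:PBW}
\tau(e^m,f^n)=0\quad(m\ne n),\qquad
\tau(e^m,f^m)\in\BA^\times\prod_j[m_j]_{q_{\beta_j}}!
\end{gather}
(see \cite[Chapters 6 and 8]{Jan}).
Let $\{x_p\}$ and $\{y_p\}$ be dual bases of $U_\BF^+$ and $U_\BF^-$ consisting of weight vectors.
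By \eqref{eq:PBW} we may take either one in the Lusztig form and the other in the De Concini--Kac form.
Sums such as $\sum_py_pv\otimes x_p$ do not depend on the choice.
When we specialize them, the factor applied to the vector $v$ is taken in the Lusztig form.

\subsection{}
Let $M$, $M'$ be finite-dimensional $U_\BF$-modules of type 1, and let $v\in M$, $v'\in M'$ have weights $\xi$, $\eta$.
The $R$-matrix
\begin{equation}\label{eq:R}
M'\otimes M\to M\otimes M',\qquad
v'\otimes v\mapsto q^{-(\xi,\eta)}\sum_py_pv\otimes x_pv'
\end{equation}
is $U_\BF$-linear \cite[Theorem 7.3]{Jan}.

Lusztig's automorphisms $T_i$ of $U_\BF$ preserve both integral forms.
There are also invertible operators $T_i$ on $M$, natural in $M$, which send weight $\xi$ to weight $s_i\xi$ and satisfy $T_i(uv)=T_i(u)T_i(v)$.
On each weight space $T_i^{\pm1}$ is given by an element of $U_\BA^L$.
By \cite[5.3.4]{L2},
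\begin{equation}\label{eq:T}
\begin{aligned}
T_i(v\otimes v')&=\sum_{n\geq0}b_n\,T_i(f_i^{(n)}v)\otimes T_i(e_i^nv'),\\
T_i^{-1}(v\otimes v')&=\sum_{n\geq0}b'_n\,f_i^{(n)}T_i^{-1}v\otimes e_i^nT_i^{-1}v',
\end{aligned}
\end{equation}
where $b_n,b'_n\in\BZ[q^{\pm1}]$ and $b_0=b'_0=1$.

\subsection{}
The Frobenius map $\pi:U_\zeta^L\to U(\Gg)$ is a homomorphism of Hopf algebras.
It sends $k_\lambda$ to $1$, kills $e_i^{(n)}$ and $f_i^{(n)}$ for $\ell\nmid n$, and sends $e_\beta^{(\ell)}$, $f_\beta^{(\ell)}$ to non-zero root vectors of weights $\pm\beta$.
Its transpose gives the central embedding $A_1\subset A_\zeta$ (see \cite[\S8]{L1}, \cite[41.1]{L2}, \cite{DL}).

The algebra $Z_{Fr}$ is generated by the elements $e_\beta^\ell$, $f_\beta^\ell$, $k_{\ell\lambda}$.
It is a central Hopf subalgebra of $U_\zeta$, stable under the $T_i^{\pm1}$.
We use the isomorphism of Hopf algebras $Z_{Fr}\cong\BC[K]$ of \cite{DP} in the form given in \cite{Gav}.
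For $a\in\BC[N^-]$ and $b\in\BC[N^+]$ define $a^+\in U_\zeta^+$ and $b^-\in U_\zeta^-$ by
\[
\tau(a^+,y)=\langle a,\pi(y)\rangle,\qquad
\tau(x,b^-)=\langle b,\pi(x)\rangle
\qquad(y\in U_\zeta^{L,-},\ x\in U_\zeta^{L,+}).
\]
The $a^+$ are exactly the polynomials in the $e_\beta^\ell$, and the $b^-$ are exactly the polynomials in the $f_\beta^\ell$.
At $k=(n_+h,n_-h^{-1})$ the elements $k_{\ell\lambda}$, $a^+$, $S(b^-)$ take the values $\theta_\lambda(h)$, $a(n_-)$, $b(n_+)$.
Since $S$ corresponds to inversion in $K$, the value of $b^-$ is $b(h^{-1}n_+^{-1}h)$.

Let $v$ be a vector of weight $\xi$ in a finite-dimensional $G$-module $M$, on which $U_\zeta^L$ acts through $\pi$.
Taking for $a$ and $b$ the coordinates of the map $n\mapsto nv$, we obtain the following identities in $M\otimes\BC[K]$:
\begin{equation}\label{eq:L}
\begin{aligned}
\sum_py_pv\otimes x_pk_{-\ell\xi}&=(k\mapsto k_-v),\\
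\sum_px_pv\otimes y_pk_{-\ell\xi}&=(k\mapsto k_+^{-1}v).
\end{aligned}
\end{equation}

\section{Quantized flag manifold}
\subsection{}
Let $c_\lambda\in A_\BA(\lambda)$ be the highest weight vector with $c_\lambda(1)=1$.
Then $c_\lambda c_\mu=c_{\lambda+\mu}$.

\begin{lemma}\label{lem:comm}
If $\varphi\in A_\BF(\lambda)$ and $\psi\in A_\BF(\mu)$ have weights $\xi$ and $\eta$, then
\[
\psi\varphi=q^{(\lambda,\mu)-(\xi,\eta)}\sum_p(y_p\varphi)(x_p\psi).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:R} both sides define $U_\BF$-linear maps $A_\BF(\mu)\otimes A_\BF(\lambda)\to A_\BF(\lambda+\mu)$.
They agree on $c_\mu\otimes c_\lambda$, so the image of their difference misses the weight $\lambda+\mu$.
The target is irreducible, so this image is zero.
\end{proof}

\subsection{}
Put $c=c_{\ell\rho}\in A_1(\rho)$, and let $R_1$ and $R$ be the degree zero parts of $A_1[c^{-1}]$ and $A_\zeta[c^{-1}]$.
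Thus $R_1=\BC[N^+]$ is the coordinate ring of the big cell of $\CB$.
Since $U_\zeta$ acts on $A_1$ through $\varepsilon$, its action on $A_\zeta$ is $A_1$-linear, and $R$ is a $U_\zeta$-module algebra.

\begin{lemma}\label{lem:cell}
{\rm(i)} The $R_1$-module $R$ is generated by $\ell^N$ elements.

{\rm(ii)} A proper ideal of $R$ which is stable under all $e_i$ has codimension at least $\ell^N$.
\end{lemma}
\begin{proof}
Define a linear map $\iota:A_\zeta\to U_\zeta^-$ by $\tau(x,\iota(\varphi))=\varphi(x)$ for $x\in U_\zeta^{L,+}$.
If $\varphi\in A_1$, then $\iota(\varphi)=(\varphi|_{N^+})^-$ and $\varphi(xk_\mu)=\varphi(x)$.
So \eqref{eq:tau} gives
\[
\iota(\varphi\psi)=\iota(\varphi)\iota(\psi)\qquad(\varphi\in A_1,\ \psi\in A_\zeta).
\]
As $\iota(c)=1$, we obtain a map $\iota:R\to U_\zeta^-$, $\varphi c^{-n}\mapsto\iota(\varphi)$.

This map is bijective.
Indeed, by the triangular decomposition an element of $A_\BF(\lambda)$ is determined by its restriction to $U_\BF^+$, and it lies in $A_\BA$ if and only if it is $\BA$-valued on $U_\BA^{L,+}$.
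For fixed $\gamma$ and $\lambda=n\ell\rho$ with $n$ large, the weight space $A_\BF(\lambda)_{\lambda-\gamma}$ has the same dimension as $U^+_{\BF,\gamma}$.
Restriction therefore identifies $A_\BA(\lambda)_{\lambda-\gamma}$ with the $\BA$-dual of $U^{L,+}_{\BA,\gamma}$, which is $U^-_{\BA,-\gamma}$ by \eqref{eq:PBW}.

Let $E\subset R$ be the span of the $\ell^N$ elements $\iota^{-1}(f^m)$ with all $m_j<\ell$.
Since $\iota(R_1)$ is the algebra generated by the $f_\beta^\ell$, we have $R=R_1E$. This proves (i).

Now let $a=\sum_m a_m\iota^{-1}(f^m)$ be a non-zero element of $E$.
Among the $m$ with $a_m\ne0$ choose one for which $\sum_jm_j\beta_j$ has maximal height.
All non-zero weights of $R$ have negative height, and the zero weight space is $\BC$.
Hence $e^ma$ is the scalar $\tau(e^m,\iota(a))=a_m\tau(e^m,f^m)$, which is non-zero by \eqref{eq:PBW}.
So an ideal as in (ii) meets $E$ trivially.
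\end{proof}

\section{Ring of differential operators}
\subsection{}
For $u\in U_\BA$ and $\varphi\in A_\BA(\lambda)$ we have
\begin{equation}\label{eq:smash}
u\,\ell_\varphi=\sum\ell_{u_{(0)}\varphi}\,u_{(1)},\qquad
\sigma_\mu\ell_\varphi=q^{(\lambda,\mu)}\ell_\varphi\sigma_\mu,\qquad
\sigma_\mu u=u\sigma_\mu,
\end{equation}
and similarly $u\,r_\varphi=\sum r_{u_{(1)}\varphi}\,u_{(0)}$.
Let $\varphi$ have weight $\xi$.
Lemma \ref{lem:comm} can be read as an identity of operators in either of its two variables, which gives
\begin{align}
\label{eq:r}
r_\varphi&=\sum_p\ell_{y_p\varphi}\,x_pk_{-\xi}\,\sigma_\lambda,\\
\label{eq:l}
\ell_\varphi&=\sum_pr_{x_p\varphi}\,y_pk_{-\xi}\,\sigma_\lambda .
\end{align}
By \S1.1 these are identities in $D_\BA$, and hence in $D_\zeta$.
In particular the $r_\varphi$ are redundant as generators.

The algebra $U_\zeta$ acts on $A_1$ through $\varepsilon$, and the Hopf subalgebra $Z_{Fr}$ acts on $A_\zeta$ through $\varepsilon$.
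So \eqref{eq:smash} shows that $A_1$ and $Z_{Fr}$ have central images in $D_\zeta$, and that the $\sigma_\mu$ are central in $D_\zeta^{(\ell)}$.
This justifies the definition of $Z$.

\subsection{}
For $w\in W$ choose a non-zero $a_w\in A_1(\rho)$ of weight $w\rho$, with $a_e=c$.
The affine open sets $\CB_w=\{a_w\ne0\}$ are the $W$-translates of the big cell, and they cover $\CB$.
Let $Z_w\subset D_w$ be the sections of $\CZ_\zeta\subset Fr_*\DD_{\CB_\zeta}$ over $\CB_w$.
They are the degree zero parts of $Z[a_w^{-1}]\subset D_\zeta[a_w^{-1}]$.
Following \cite{T1}, we use the braid group to compare these charts.

\begin{lemma}\label{lem:braid}
For each $w$ there is an algebra isomorphism $D_w\to D_e$ which maps $Z_w$ onto $Z_e$.
\end{lemma}
\begin{proof}
The operators $T_i^{\pm1}$ preserve $A_\BA$.
Conjugation by them fixes $\sigma_\lambda$ and sends $u$ to $T_i^{\pm1}(u)$, and \eqref{eq:T} gives
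\[
T_i\ell_\varphi T_i^{-1}=\sum_nb_n\,\ell_{T_i(f_i^{(n)}\varphi)}\,T_i(e_i^n),\qquad
T_i^{-1}\ell_\varphi T_i=\sum_nb'_n\,\ell_{f_i^{(n)}T_i^{-1}\varphi}\,e_i^n .
\]
So conjugation by $T_i$ is a graded automorphism of $D_\BA$, and it induces one of $D_\zeta$.
The subspace $A_1$ is stable under $T_i^{\pm1}$, and for $\varphi\in A_1$ only the terms with $\ell\mid n$ survive.
Hence $Z$ is mapped onto itself.

If $s_iw<w$, then $f_i^{(n)}a_w=0$ for $n>0$, so $\ell_{a_w}$ is sent to a non-zero multiple of $\ell_{a_{s_iw}}$.
Thus $(D_w,Z_w)\cong(D_{s_iw},Z_{s_iw})$, and we conclude by induction on the length of $w$.
\end{proof}

\section{Center}
\subsection{}
In this section we prove Theorem \ref{thm:center}.
We give $\CV$ the scheme structure determined by its defining condition.
The first two lemmas are compact forms of arguments in \cite{T1}.

\begin{lemma}\label{lem:V}
The scheme $\CV$ is smooth and connected, of dimension $2N+|I|$.
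\end{lemma}
\begin{proof}
The scheme $\CW=\{(B^-g,x,t)\in\CB\times G\times H\mid gxg^{-1}\in t^{2\ell}N^-\}$ is a bundle over $\CB$ with fiber $N^-\times H$, and $\CV=\CW\times_GK$.
The map $\kappa$ is an \'etale Galois covering of the open set $G_0=N^+HN^-$, with group $\Gamma=\{h\in H\mid h^2=1\}$.
So $\CV$ is smooth of the stated dimension, and $\Gamma$ permutes its components transitively.

The abelian group $\Gamma$ is generated by the elements $-1$ of the subgroups $SL_2\subset G$ attached to the simple roots.
It suffices to show that each of these preserves some component.
In such an $SL_2$ put, for $z\in\BC^\times$,
\[
k(z)=\left(\begin{pmatrix}z&z-z^{-1}\\0&z^{-1}\end{pmatrix},
\begin{pmatrix}z^{-1}&0\\z-z^{-1}&z\end{pmatrix}\right)\in K .
\]
The elements $\kappa(k(z))=1+(1-z^{-2})\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$ all lie in one unipotent subgroup $g^{-1}N^-g$.
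The curve $z\mapsto(B^-g,k(z),1)$ therefore lies in $\CV$, and its points at $z=\pm1$ are exchanged by $-1$.
\end{proof}

\begin{lemma}\label{lem:eq}
The map \eqref{eq:Z} induces a surjection $p_*\CO_\CV\to\CZ_\zeta$.
\end{lemma}
\begin{proof}
We view the source of \eqref{eq:Z} as a ring of functions of $(N^-g,k,t)$.
Let $\varphi\in A_1(\lambda)$.
By \eqref{eq:r} and the first identity of \eqref{eq:L}, $r_\varphi$ is the image of the function $\varphi(t^\ell gk_-)$.
Substituting this in \eqref{eq:l} and using the second identity, we find that $\ell_\varphi$ is the image of $\varphi(t^{2\ell}gk_-k_+^{-1})$.
So the kernel of \eqref{eq:Z} contains all the functions
\[
\varphi(g)-\varphi(t^{2\ell}g\kappa(k)^{-1}).
\]
Since $N^-\backslash G$ is open in $\Spec A_1$, they define the subscheme on which $N^-g=N^-t^{2\ell}g\kappa(k)^{-1}$. This is $\CV$.
\end{proof}

\subsection{}
Let $z_1,\dots,z_n\in Z$, where $n=N+|I|$, be the elements $e_{\beta_j}^\ell$ and $\sigma_{\varpi_i}-1$.
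The derivations in the next proof are of the kind used in \cite{DK}.

\begin{lemma}\label{lem:indep}
The monomials $z^m=z_1^{m_1}\cdots z_n^{m_n}$ are linearly independent over $A_1$.
\end{lemma}
\begin{proof}
On $A_\BA^{(\ell)}$ the operator $z_j$ has the form $\hbar X_j$ with $X_j\in\End_\BA(A^{(\ell)}_\BA)$.
Modulo $\hbar$, $X_j$ preserves $A_1$ and acts on it as a vector field.
Up to a non-zero scalar, this field is $\pi(e_{\beta_j}^{(\ell)})$ in the first case, and in the second it is the Euler field acting on $A_1(\lambda)$ by $(\varpi_i,\lambda)$.
These $n$ fields form a frame on the dense open subset $HN^+$ of $N^-\backslash G$.

Let $\psi\in A_1$, and lift it to $\tilde\psi\in A_\BA^{(\ell)}$.
Since $\ell_\psi$ is central and $D_\BA$ is torsion-free, the map $P\mapsto\hbar^{-1}[P,\ell_{\tilde\psi}]$ induces a derivation $\partial$ of $D_\zeta^{(\ell)}$.
On the module $A_\zeta^{(\ell)}$ the element $z_j$ acts as zero, while $\partial z_j$ acts as $[X_j,\ell_\psi]$.
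On $A_1$ the latter operator is multiplication by $X_j\psi$.

Suppose that $\sum_m\ell_{\varphi_m}z^m=0$ with $\varphi_m\in A_1$ not all zero.
Let $\nu$ be the least total degree $|m|$ for which $\varphi_m\ne0$.
Apply $\partial^\nu$, expand by the Leibniz rule, and let the result act on $1$.
Every term in which some factor $z_j$ has not been differentiated acts as zero, so we obtain
\[
\nu!\sum_{|m|=\nu}\varphi_m\prod_j(X_j\psi)^{m_j}=0 .
\]
At any point of $HN^+$ the values of $X_1\psi,\dots,X_n\psi$ can be prescribed arbitrarily by the choice of $\psi$.
Hence $\varphi_m=0$ whenever $|m|=\nu$, a contradiction.
\end{proof}

We can now prove Theorem \ref{thm:center}.
By Lemma \ref{lem:eq}, $\CZ_\zeta$ corresponds to a closed subscheme of $\CV$.
By Lemma \ref{lem:indep}, $Z_e$ contains the polynomial ring $R_1[z_1,\dots,z_n]$ in $2N+|I|$ variables, so this subscheme has dimension at least $2N+|I|$.
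By Lemma \ref{lem:V} it is all of $\CV$.

\section{Azumaya properties}
\subsection{}
We turn to Theorem \ref{thm:Azumaya}, beginning with the upper bound of \cite{T1}.
Our proof of it uses the shortcut of \cite[Proposition 3.2]{T3}.

\begin{proposition}\label{prop:upper}
The $Z_e$-module $D_e$ is generated by $\ell^{2N}$ elements.
\end{proposition}
\begin{proof}
Let $D^+\subset D_\zeta[c^{-1}]$ be the span of the products $\ell_\varphi u\sigma_\mu$ with $\varphi\in A_\zeta[c^{-1}]$ and $u\in U_\zeta^{\geq0}$.
It is a subalgebra by \eqref{eq:smash}, and it contains all $r_\varphi$ by \eqref{eq:r}.
Taking $\varphi=c_\lambda$ in \eqref{eq:l} gives
\begin{equation}\label{eq:rc}
r_{c_\lambda}=\ell_{c_\lambda}k_\lambda\sigma_{-\lambda}.
\end{equation}
This is a unit of $D^+$, because $c_\lambda$ divides a power of $c$.
Taking $\lambda=\varpi_i$ and $\varphi=f_ic_\lambda$ in \eqref{eq:l} gives
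\[
\ell_\varphi=\bigl(r_\varphi+(\zeta_i^{-1}-\zeta_i)\,r_{c_\lambda}f_i\bigr)k_{\alpha_i-\lambda}\sigma_\lambda .
\]
Hence $f_i\in D^+$, and so $D^+=D_\zeta[c^{-1}]$.
In degree zero this yields $D_e=\ell_R\,U_\zeta^0\,U_\zeta^+Z_e$.

Comparing \eqref{eq:rc} with \eqref{eq:r}, we get $k_{2\lambda}\in\ell_R\,U_\zeta^+\sigma_{2\lambda}$ for $\lambda\in\Lambda^+$.
Since $\ell$ is odd we have $\Lambda=2\Lambda^++\ell\Lambda$, and $k_{\ell\mu}\in Z_e$ for all $\mu$.
Therefore $D_e=\ell_R\,U_\zeta^+Z_e$.
Now $R$ has $\ell^N$ generators over $R_1$ by Lemma \ref{lem:cell}(i), and $U_\zeta^+$ has $\ell^N$ generators over $U_\zeta^+\cap Z_{Fr}$.
\end{proof}

The next lemma adapts Skryabin's proof of the freeness of equivariant modules \cite[\S\S2--3]{Sk}.

\begin{lemma}\label{lem:Sk}
Let $B$ be a $\BC$-algebra and $M$ a finite-dimensional $B$-module.
Suppose that linear operators $k_i,e_i$ $(i\in I)$ are given on both $B$ and $M$, that the $k_i$ are bijective, and that
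\begin{equation}\label{eq:Leibniz}
k_i(xm)=(k_ix)(k_im),\qquad e_i(xm)=(e_ix)m+(k_ix)(e_im)
\end{equation}
for $x\in B$ and for $m$ in $B$ or $M$.
Suppose also that $\dim\Hom_B(M,L)\geq\dim L$ for some simple module $L$.
Then $B$ has a proper two-sided ideal $J$, stable under all $k_i$ and $e_i$, with $\dim B/J\leq\dim M$.
\end{lemma}
\begin{proof}
Put $a=\dim L$ and $b=\dim\Hom_B(M,L)$, choosing $L$ so that $b/a$ is maximal. Then $b\geq a$.
Each simple module $L'$ occurs in the head of $M'=M^{\oplus a}$ at most $b\dim L'$ times.
So $M'$ is generated by $b$ elements $m_1,\dots,m_b$.

Let $J$ be the two-sided ideal generated by the coefficients $x_j$ of all relations $\sum_jx_jm_j=0$.
Then $M'/JM'$ is free over $B/J$ with basis $(m_j)$, and hence
\[
\dim B/J\leq\tfrac ab\dim M\leq\dim M .
\]
The module $M'$ maps onto $L^{\oplus ab}\cong\End_\BC(L)^{\oplus b}$.
For reasons of dimension the images of the $m_j$ form a basis of this module over $\End_\BC(L)$.
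So $J$ annihilates $L$, and $J\ne B$.

For fixed $i$ the elements $k_im_j$ also generate $M'$, so they too form a basis of the finite-dimensional module $M'/JM'$.
Applying $k_i$ to a relation gives $\sum_j(k_ix_j)(k_im_j)=0$, whence $k_ix_j\in J$.
Applying $e_i$ then gives $\sum_j(e_ix_j)m_j\in JM'$, whence $e_ix_j\in J$.
By \eqref{eq:Leibniz}, $J$ is stable under $k_i$ and $e_i$.
\end{proof}

\begin{proposition}\label{prop:lower}
Every non-zero finite-dimensional $D_e$-module $M$ has dimension at least $\ell^N$.
\end{proposition}
\begin{proof}
By \eqref{eq:rc}, $r_c$ is a central unit of $D_\zeta[c^{-1}]$.
So $\varphi\mapsto\ell_\varphi$ and $\varphi\mapsto r_\varphi$ induce homomorphisms $R\to D_e$ and $R^{\rm op}\to D_e$ with commuting images.
The $R$-module $M$ satisfies \eqref{eq:Leibniz} for the operators $k_i$, $e_i$.
The $R^{\rm op}$-module $M$ satisfies it for the operators $k_i^{-1}$, $k_i^{-1}e_i$, by the rule $u\,r_\varphi=\sum r_{u_{(1)}\varphi}\,u_{(0)}$.

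Choose a simple quotient of the $R\otimes R^{\rm op}$-module $M$.
It has the form $L\otimes L'$, with $L$ simple over $R$ and $L'$ simple over $R^{\rm op}$.
If $\dim L\leq\dim L'$, then Lemma \ref{lem:Sk} applies to $B=R$.
Otherwise it applies to $B=R^{\rm op}$.
Since $k_i^\ell$ acts trivially on $R$, in both cases we obtain a proper ideal of $R$ which is stable under all $e_i$ and has codimension at most $\dim M$.
Now use Lemma \ref{lem:cell}(ii).
\end{proof}

We deduce Theorem \ref{thm:Azumaya}.
By Lemma \ref{lem:braid} both propositions hold on every chart $\CB_w$.
So $\tilde\DD$ is coherent, and each fiber $\tilde\DD(v)$ has dimension at most $\ell^{2N}$.
The fiber is non-zero by Nakayama's lemma, since $\CO_\CV\subset\tilde\DD$.
Let $M$ be a simple $\tilde\DD(v)$-module.
Then $\tilde\DD(v)$ maps onto $\End_\BC(M)$, and $\dim M\geq\ell^N$.
Hence $\tilde\DD(v)\cong M_{\ell^N}(\BC)$.
Finally, a coherent sheaf with constant fiber dimension on a reduced variety is locally free.

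\begin{remark}
The proof in \cite{T1} passes through an auxiliary algebra $D'_\BF$.
It is the quotient of $A_\BF\otimes U_\BF\otimes\BF[\Lambda]$, with the multiplication \eqref{eq:smash}, by the relations \eqref{eq:l}, where $r_\varphi$ is defined by \eqref{eq:r}.
(In \cite{T1} the triangular system \eqref{eq:l} appears solved for $r_\varphi$.)
Its form $D'_\BA$ is the image of $A_\BA\otimes U_\BA\otimes\BA[\Lambda]$.
We did not need this algebra, but the isomorphism $\tilde\DD'\cong\tilde\DD$ of the associated sheaves, which is part of \cite[Theorem 6.1]{T1}, can be recovered as follows.

The proofs of Lemma \ref{lem:eq} and Proposition \ref{prop:upper} use only the defining relations of $D'_\BF$.
So the kernel $\CN$ of $\tilde\DD'\to\tilde\DD$ vanishes over $\CB_e$, by Theorem \ref{thm:Azumaya}.
The degree zero part of $A_\zeta[a_w^{-1}]$ equals $D_w\cdot1$, and $Z_w$ acts on it through $\BC[\CB_w]$, so it is finite over $\BC[\CB_w]$.
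Hence $\tilde\DD'$ and $\CN$ are coherent, and the annihilator $\CJ\subset\CO_\CB$ of $p_*\CN$ is a non-zero coherent ideal.

Put $\ad(u)P=\sum u_{(0)}PS(u_{(1)})$.
As $Z_{Fr}$ is a central Hopf subalgebra, $\ad(e_i^\ell)$ and $\ad(f_i^\ell)$ vanish modulo $\hbar$.
So for $u=e_i^{(\ell)}$ or $f_i^{(\ell)}$ the operator $\ad(u)$ preserves $D'_\BA$ and $D_\BA$. Modulo $\hbar$ it satisfies
\[
\ad(u)(\ell_\varphi P)=\ell_{\pi(u)\varphi}P+\ell_\varphi\ad(u)P\qquad(\varphi\in A_1).
\]
Thus $\CJ$ is stable under $\Gg$, which generates the tangent sheaf of $\CB$.
It follows that $\CJ=\CO_\CB$ and $\CN=0$.
\end{remark}

\subsection{}
Theorem \ref{thm:split} is a special case of the following statement, in which no quantum group appears.
The idea of degenerating to a semisimple element is familiar from the quantum coadjoint action \cite{DKP}. Here we apply it only to the variety.

\begin{proposition}
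Every Azumaya algebra $\CA$ on $\CV$ splits on every fiber of $\delta$.
\end{proposition}
\begin{proof}
Regard $X=\delta^{-1}(k,t)$ as a closed subscheme of $\CB$.
Let $\kappa(k)=su$ be the Jordan decomposition, and put $u^z=\exp(z\log u)$ for $z\in\BC$.
The fixed point scheme $\CB^s$ is smooth, and its components are flag manifolds of the connected centralizer of $s$.
The class of $gsg^{-1}$ in $B^-/N^-$ takes only finitely many values on $\CB^s$, so
\[
F=\{B^-g\in\CB^s\mid gsg^{-1}\in t^{2\ell}N^-\}
\]
is a union of components.

If $B^-g\in X$, then both Jordan factors of $g\kappa(k)g^{-1}$ lie in $B^-$.
So $gug^{-1}\in N^-$, and
\begin{equation}\label{eq:uz}
gsu^zg^{-1}\in t^{2\ell}N^-\qquad(z\in\BC).
\end{equation}
In particular $X\subset F$ as sets.
To see that this is an inclusion of schemes, embed $\CB$ equivariantly in the projective space of a representation.
On it $s$ acts as a polynomial in $su$, so a line subbundle stable under $su$ is stable under $s$.

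We now deform the inclusion $X\to\CV$.
The set
\[
\{(a,z)\in G\times\BC\mid a^{-1}su^za\in G_0\}
\]
is Zariski open in $G\times\BC$, hence path-connected.
It contains $(1,1)$, and it contains a point with $z=0$ because $s$ is conjugate into $H$.
Choose a path $(a_r,z_r)$, $0\leq r\leq1$, in this set with $(a_0,z_0)=(1,1)$ and $z_1=0$.
Since $\kappa:K\to G_0$ is a covering, the path $a_r^{-1}su^{z_r}a_r$ lifts to a path $k(r)$ in $K$ with $k(0)=k$.
By \eqref{eq:uz},
\[
(B^-g,r)\mapsto(B^-ga_r,\,k(r),\,t)
\]
is a continuous map $X(\BC)\times[0,1]\to\CV(\BC)$.
It is a homotopy from the inclusion of $X$ to the restriction to $X$ of the morphism
\[
j:F\to\CV,\qquad B^-g\mapsto(B^-ga_1,\,k(1),\,t).
\]

Let $\CA$ have rank $n^2$.
The sequence $1\to\mu_n\to SL_n\to PGL_n\to1$ assigns to it an \'etale cohomology class $\alpha\in H^2(\CV,\mu_n)$.
The algebra $\CA|_X$ is split if and only if $\alpha|_X$ maps to zero in $H^2(X,\mathbb G_m)$ \cite[IV.2]{Mi}.
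For complex schemes of finite type, \'etale cohomology with coefficients in $\mu_n$ agrees with singular cohomology \cite[XVI.4.1]{SGA}.
So the homotopy gives $\alpha|_X=(j^*\alpha)|_X$.

The group $H^2(F,\mu_n)$ is generated by the classes of Schubert divisors.
Hence $j^*\alpha$ is the Chern class of a line bundle $\CL$ on $F$, and $\alpha|_X$ is the Chern class of $\CL|_X$.
By the Kummer sequence it maps to zero in $H^2(X,\mathbb G_m)$.
\end{proof}

\end{document}
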